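\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\K{\mathbb{K}}
\def\cA{\mathcal{A}}\def\cV{\mathcal{V}}\def\cO{\mathcal{O}}
\def\fF{\mathfrak{F}}\def\bK{\mathbf{K}}\def\1{\mathbf{1}}
\def\th{\vartheta}\def\ep{\varepsilon}\def\hs{\widehat{\sigma}}
\def\hq{\widehat{q}}\def\hF{\widehat{F}}

\begin{document}
\title{\bf Elliptic Dyson Model of Type A\\ from Arbitrary Initial Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori's elliptic Dyson model of type A, a system of $N\ge2$ noncolliding particles on a circle, was stated to be determinantal when started from an equidistant configuration. We prove that this is true at a single time for exactly one initial configuration, and at two times for none. We give a corrected determinantal martingale representation, valid for all simple initial configurations. We then find all smooth periodic drifts of the centre of mass that make the process determinantal, and give the correlation kernel for every initial configuration, multiple points included. Finally we let $N\to\infty$ in Katori's model with no assumption on the initial configurations. After recentring, the processes are always tight, every limit point is determinantal, and we list all the limit kernels.
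\end{abstract}

\section{Introduction}

Dyson's Brownian motion model with $\beta=2$ is the basic example of a \emph{determinantal process}: its spatio-temporal correlation functions are determinants of one kernel \cite{Dys62,KT10}. Katori \cite{Kat15} introduced an elliptic version on a circle. His main theorem (Theorem 3.1 with Corollary 3.3 of \cite{Kat15}) states that, from an equidistant initial configuration, this process has a \emph{determinantal martingale representation} (DMR) in the sense of \cite{Kat14} and is determinantal. Here we treat all initial configurations, both for finite $N$ and as $N\to\infty$. The theorem has to be corrected before it can be extended.

Let $N\geq2$. By Brownian scaling we take the circle to be $\R/N\Z$, and we write $T$ for the time horizon $t_*$ of \cite{Kat15}. The Jacobi theta functions are
\[
\th_1(z;\tau)=2\sum_{n\ge1}(-1)^{n-1}e^{\pi i\tau(n-1/2)^2}\sin((2n-1)\pi z),
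\qquad \th_2(z;\tau)=\th_1(z+\tfrac12;\tau),
\]
and $\th_3(z;\tau)=\sum_{n\in\Z}e^{\pi i\tau n^2+2\pi inz}$. Put
\[
\tau_t=\frac{2\pi it}{N},\qquad p(t,z)=\frac{e^{-z^2/2t}}{\sqrt{2\pi t}},\qquad
A(t,x)=\frac{\partial}{\partial x}\log\th_1\Big(\frac xN;\tau_t\Big).
\]
The particles are labelled by a point of the alcove $\cA=\{x\in\R^N:x_1<\dots<x_N<x_1+N\}$, and we extend labels by $x_{j+N}=x_j+N$. Let $v=(1,\dots,N)$, and measure the centre of mass by $m(x)=N^{-1}\sum_{j=1}^N(x_j-j)$.

Let $g(t,m)$ be a positive solution of $\partial_tg+(2N)^{-1}\partial_m^2g=0$. With independent standard Brownian motions $B_j$, consider for $0\le t<T$
\begin{equation}\label{sde}
dX_j=dB_j+\sum_{k\ne j}A(T-t,X_j-X_k)\,dt+\frac1N(\partial_m\log g)(t,m(X))\,dt,\qquad X(0)=u,
\end{equation}
where $1\le j,k\le N$. Let $\Xi(t)=\sum_{j=1}^N\delta_{X_j(t)\bmod N}$. Our main choices of $g$ are
\[
g_\omega(t,m)=\sum_{k\in\Z}\omega^k\,p\Big(\frac{T-t}{N},m+k\Big),
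\]
and we denote the corresponding law and expectation by $\P^\omega_u$ and $\E_u^\omega$. By Poisson summation,
\[
g_1(t,m)=\th_3(m;\tau_{T-t}),\qquad g_{-1}(t,m)=\th_2(m;\tau_{T-t}).
\]
For $\omega>0$ the function $g_\omega$ is positive on $\R$, whereas $g_{-1}$ is positive on $I=(-\frac12,\frac12)$ and vanishes at its ends. Up to a rotation of the circle, \emph{the model of \cite{Kat15} is $\P_u^{-1}$ with $m(u)\in I$}, and the initial configuration of its main theorem is $u=v$.

Our results are the following.
\begin{enumerate}
\item The DMR of \cite{Kat15} lacks an indicator function. With it, the DMR holds for all $u\in\cA$ with $m(u)\in I$ (Theorem \ref{thm:dmr}).
\item For $\omega>0$ the process $\P^\omega_u$ is determinantal for every $u\in\overline{\cA}$, with an explicit kernel (Theorem \ref{thm:det}). Katori's model is $\P^1_u$ conditioned on an event of explicit probability (Corollary \ref{cor:tv}).
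\item Under $\P_u^{-1}$, the configuration $\Xi(t)$ is determinantal if and only if $u=v$. The pair $(\Xi(s),\Xi(t))$ is never determinantal (Theorem \ref{thm:no}).
\item Among the smooth periodic drifts of the centre of mass, only those of the $g_\omega$, $\omega>0$, and of their translates give determinantal processes (Theorem \ref{thm:class}).
\item As $N\to\infty$, Katori's model becomes determinantal for \emph{every} sequence of initial configurations, and all limit points are identified (Theorem \ref{thm:inf}).
\end{enumerate}

The closest earlier work is Katori's. In \cite{Kat16} determinantal formulas are stated for initial configurations without multiple points, for a class of observables defined there; see also the summary in \cite{Kat17}. We do not use that statement. Theorem \ref{thm:no} shows that it cannot hold for the correlation functions themselves. The paper \cite{Kat17} treats the other six affine root systems and poses the limit $N\to\infty$ for them as a problem. The paper \cite{Kat19} obtains fixed-time determinantal point processes, and their limits, for bridges between equidistant configurations.

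Twisted heat kernels on the circle were combined with the Eynard--Mehta theorem in \cite{LW16,BL19}, and Theorem \ref{thm:det} uses the same device. Infinite systems with equidistant boundary data on the line appear in \cite{Joh04,ABK20}. The idea of encoding an infinite initial configuration by an entire function is taken from \cite{KT10}; see \cite{AL26} for its recent extension. Mirsajjadi \cite{Mir26}, building on \cite{AM26}, gave a double contour kernel for the edge limit of noncolliding Brownian motions with equally spaced drifts. Our double integral is a two-sided counterpart of that kernel. The edge limit is one-sided and is taken for initial data converging in a given state space. Our limit is taken in the bulk, requires no hypothesis, and includes a limit point that corresponds to no entire function.

Section 2 collects the facts on heat kernels and point processes that we need. The results for finite $N$ are stated and proved in Section 3. Section 4 is devoted to the infinite-particle limit.

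\section{Preliminaries}

\subsection{Heat kernel in the alcove}

Let $w$ range over the affine Weyl group, which is generated by the permutations of coordinates and the translations by $Nn$ with $n\in\Z^N$, $\sum_j n_j=0$. Brownian motion killed on leaving $\cA$ has transition density \cite{HW96}
\[
q(t,y|x)=\sum_w{\rm sgn}(w)\prod_{j=1}^Np(t,(wy)_j-x_j).
\]
Put $x^\circ=x-m(x)(1,\dots,1)$. Since $m(wy)=m(y)$,
\begin{equation}\label{factor}
q(t,y|x)=q^\circ(t,y^\circ|x^\circ)\,p\big(t/N,m(y)-m(x)\big).
\end{equation}
Here $q^\circ$ is the Dirichlet heat kernel of the simplex $\cA^\circ=\cA\cap\{m=0\}$. It is symmetric and positive on $\cA^\circ$, and the image sum extends it to an entire function.

The relabelling $\sigma x=(x_2,\dots,x_N,x_1+N)$ preserves $\cA$ and the configuration on the circle, and $m(\sigma x)=m(x)+1$. The map $\hs x=\sigma x-(1,\dots,1)$ is an isometry of $\cA^\circ$ with $\hs^N={\rm id}$, $\hs v=v$ and $(\sigma x)^\circ=\hs x^\circ$. For real $\omega\neq0$ set
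\[
\ep=(-1)^{N-1}\omega,\qquad p_\omega(t,z)=\sum_{n\in\Z}\ep^np(t,z+nN).
\]
Then $p_\omega(t,z+N)=\ep^{-1}p_\omega(t,z)$ and $p_\omega(t,-z)=p_{1/\omega}(t,z)$. Determinants are $N\times N$ unless stated otherwise.

The following identities are known. The last one is Macdonald's identity of type $A_{N-1}$ \cite{Mac72,RS06,Kat19}.

\begin{lem}
There is $C(t)>0$ such that
\begin{align}
\det[p_\omega(t,y_j-x_k)]&=\sum_{l\in\Z}\omega^lq(t,\sigma^ly|x),\label{km}\\
h_\omega(t,x):=\det[p_\omega(T-t,x_j-k)]&=q^\circ(T-t,x^\circ|v)\,g_\omega(t,m(x)),\label{h}\\
q^\circ(t,x^\circ|v)&=C(t)\prod_{j<k}\th_1\Big(\frac{x_k-x_j}{N};\tau_t\Big).\label{mac}
\end{align}
\end{lem}

\begin{proof}
Expand the determinant in \eqref{km} as a sum over a permutation and a vector $n\in\Z^N$. The corresponding affine map is uniquely $w\sigma^l$, with $l=\sum_j n_j$. The permutation part of $\sigma$ has sign $(-1)^{N-1}$. This gives \eqref{km}, and \eqref{h} follows from \eqref{factor} and $\hs v=v$.

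In particular $D(x)=\det[p_1(t,x_j-k)]$ equals $q^\circ(t,x^\circ|v)\th_3(m(x);\tau_t)$. Under $x_j\mapsto x_j+N$ and $x_j\mapsto x_j+2\pi it$, the function $D$ is multiplied by $\pm1$ and by $e^{2\pi^2t-2\pi ix_j}$, respectively. Up to signs, $\th_3(m(x);\tau_t)\prod_{j<k}\th_1((x_k-x_j)/N;\tau_t)$ has the same multipliers. Moreover $D$ vanishes on each hyperplane $x_k-x_j\in N\Z+2\pi it\Z$, while $\th_3(m(x);\tau_t)$ does not vanish identically there. So the quotient of $q^\circ(t,x^\circ|v)$ by the product in \eqref{mac} is entire, and its modulus is doubly periodic in each variable. It is therefore constant.
\end{proof}

\subsection{Generalized $h$-transform and multiple points}\label{sec:h}

By \eqref{mac}, the drift in \eqref{sde} is $\nabla\log h$, where $h(t,x)=q^\circ(T-t,x^\circ|v)g(t,m(x))$. Thus $X$ is the $h$-transform of Brownian motion killed on leaving $\cA$, and, when $g=g_{-1}$, also when $m$ leaves $I$ (cf.\ Lemma 2.7 of \cite{Kat15}).

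By \eqref{factor}, the processes $X^\circ$ and $m(X)$ are independent. Whatever $g$ is, $X^\circ$ is the bridge of killed Brownian motion in $\cA^\circ$ from $u^\circ$ to $v$. The process $m(X)$ has variance $1/N$ per unit time.
\begin{itemize}
\item For $\omega>0$ it is a Brownian bridge from $m(u)$ to a random integer $-k$, chosen with probability proportional to $\omega^kp(T/N,m(u)+k)$.
\item For $\omega=-1$ it is a Brownian bridge from $m(u)$ to $0$ conditioned to stay in $I$.
\end{itemize}
The second statement holds because $g_{-1}(t,m)=q_I(T-t,0|m)$ by the reflection principle, where
\begin{equation}\label{qI}
q_I(t,m|m_0)=2\sum_{n\ge1}e^{-\pi^2n^2t/2N}\sin\big(n\pi(m+\tfrac12)\big)\sin\big(n\pi(m_0+\tfrac12)\big)
\end{equation}
is the Dirichlet heat kernel of $I$.

Suppose that $g$ is positive on $\R$ and $g(t,m+1)=\omega^{-1}g(t,m)$. Then $h(t,\sigma y)=\omega^{-1}h(t,y)$. Summing over the lifts $\sigma^ly$ and using \eqref{km}, we see that $\Xi$ is a Markov process with transition density
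\begin{equation}\label{trans}
\det[p_\omega(t-s,x_j-y_k)]\,\frac{h(t,y)}{h(s,x)}.
\end{equation}

\begin{lem}\label{lem:entr}
Let $0<t<T$ and $\hq_u(t,y)=q^\circ(t,y|u)/q^\circ(T,v|u)$ for $u,y\in\cA^\circ$.
\begin{enumerate}
\item[(i)] The function $\hq_u(t,y)$ extends continuously to $u\in\overline{\cA^\circ}$. The extension is entire in $y$ and positive for $y\in\cA^\circ$.
\item[(ii)] If $u\in\overline{\cA^\circ}$ and $\hq_u(t,\hs y)=c\,\hq_u(t,y)$ for all $y$, then $c=1$ and $u=v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The numerator and denominator are entire, and they vanish on the hyperplanes $u_k-u_j\in N\Z$. Divide both by $\prod_{j<k}\sin(\pi(u_k-u_j)/N)$. By \eqref{mac}, the denominator becomes positive on $\overline{\cA^\circ}$. This gives the extension, which is nonnegative. It is not identically zero, because $\int\hq_u(t,y)q^\circ(T-t,v|y)dy=1$. The Chapman--Kolmogorov equation then makes it positive.

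(ii) We have $c=1$, since $c>0$ and $\hs^N={\rm id}$. Let $e_k$ be the $k$th elementary symmetric polynomial, and put
\[
E_k(y)=e_k(e^{2\pi iy_1/N},\dots,e^{2\pi iy_N/N})\,\det[e^{2\pi i(N-l)y_j/N}],\qquad 1\le k\le N-1.
\]
This is an alternant of exponentials, hence a Dirichlet eigenfunction of $\cA^\circ$. It satisfies $E_k(\hs y)=e^{-2\pi ik/N}E_k(y)$. By the eigenfunction property and (i), $\int\hq_u(t,y)E_k(y)dy$ is a nonzero multiple of $e_k(e^{2\pi iu_1/N},\dots,e^{2\pi iu_N/N})$. By $\hs$-invariance the integral vanishes. Hence $e_1=\dots=e_{N-1}=0$ at these points, so they are equidistant, and $u=v$.
\end{proof}

By (i), the finite-dimensional distributions of $X$ depend continuously on $u$ up to $\partial\cA$. This defines the process for initial configurations with multiple points.

\subsection{Interpolation functions and martingales}

Let $\cV_\omega$ be the space of entire functions $\varphi$ such that $\varphi(z+N)=\ep^{-1}\varphi(z)$ and $e^{z^2/2T}\varphi(z)$ has period $2\pi iT$. Laurent expansion in $e^{z/T}$ shows that the functions $p_\omega(T,z-l)$, $1\le l\le N$, form a basis of $\cV_\omega$.

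Let $u\in\cA$ and $g_\omega(0,m(u))\ne0$. The matrix $H=(p_\omega(T,u_j-l))_{j,l}$ has determinant $h_\omega(0,u)\ne0$. So there are unique $\Phi_k\in\cV_\omega$ with $\Phi_k(u_j)=\delta_{jk}$. Cramer's rule, \eqref{h} and \eqref{mac} give
\begin{equation}\label{Phi}
\Phi_k(z)=\frac{g_\omega(0,m(u)+(z-u_k)/N)}{g_\omega(0,m(u))}\prod_{l\ne k}\frac{\th_1((z-u_l)/N;\tau_T)}{\th_1((u_k-u_l)/N;\tau_T)}.
\end{equation}
For $t<T$ we have $\int_\R p(t,\eta)p(T,y+i\eta)d\eta=p(T-t,y)$. Therefore
\begin{equation}\label{M}
M_k(t,y):=\int_\R p(t,\eta)\Phi_k(y+i\eta)\,d\eta=\sum_{l=1}^Np_\omega(T-t,y-l)(H^{-1})_{lk},
\end{equation}
and
\begin{equation}\label{detM}
\det[M_k(t,x_j)]=h_\omega(t,x)/h_\omega(0,u).
\end{equation}
For $\omega=-1$ the $M_k$ are the martingale functions of \cite{Kat15}.

\subsection{Determinantal point processes with $N$ points}

We call a point process \emph{determinantal} if there is a measurable complex kernel $K$ such that, for every $n$, the $n$-point correlation function equals $\det[K(y_j,y_k)]_{j,k=1}^n$ almost everywhere. No symmetry or continuity of $K$ is required. We call $\Xi$ determinantal if $(\Xi(t_1),\dots,\Xi(t_M))$, viewed as a point process on $M$ copies of the circle, is determinantal for all $0<t_1<\dots<t_M<T$.

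\begin{lem}\label{lem:rank}
Consider point processes on the circle that have exactly $N$ points and an almost everywhere positive density.
\begin{enumerate}
\item[(i)] If such a process is determinantal, its density has the form $\det[\varphi_k(y_j)]\det[\psi_k(y_j)]$ almost everywhere.
\item[(ii)] If a pair $(\Xi_1,\Xi_2)$ of such processes is determinantal, then the law of $\Xi_2$ given $\Xi_1=x$ is determinantal for almost every $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For almost every $(s_1,\dots,s_N,y,y')$, the matrix of $K$ on these $N+2$ points has nonzero principal minors of orders $N-1$ and $N$, and vanishing principal minors of larger order. Take the Schur complement with respect to $s_1,\dots,s_{N-1}$, and rescale its rows to have unit diagonal. We get a $3\times3$ matrix $R$ with $R_{jk}R_{kj}=1$ and
\[
0=\det R=\alpha+\alpha^{-1}-2,\qquad \alpha=R_{12}R_{23}R_{31}.
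\]
Thus $\alpha=1$ and $R$ has rank one. The original matrix therefore has rank $N$. Writing $s=(s_1,\dots,s_N)$, we obtain $K(y,y')=K(y,s)K(s,s)^{-1}K(s,y')$, and the same identity with $y'$ replaced by $y$. Fix a suitable $s$ by Fubini's theorem and take the $N\times N$ determinant.

(ii) The conditional correlation functions are the joint ones divided by the density of $\Xi_1$ at $x$. These ratios are the principal minors of the Schur complement of $K$ with respect to the points of $x$.
\end{proof}

\section{Main Results}

\subsection{Determinantal martingale representation}

\begin{thm}\label{thm:dmr}
Let $u\in\cA$. Assume either that $\omega>0$, or that $\omega=-1$ and $m(u)\in I$. Let $W$ be a Brownian motion in $\R^N$ started at $u$. For $t<T$ and every bounded measurable functional $\cO$ of the path on $[0,t]$,
\begin{equation}\label{dmr}
\E_u^\omega[\cO(\Xi)]={\rm E}\Big[\cO\Big(\sum_j\delta_{W_j\bmod N}\Big)\,\chi_t\,\det[M_k(t,W_j(t))]\Big].
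\end{equation}
Here $\chi_t=1$ if $\omega>0$, and $\chi_t=\1(m(W(s))\in I\text{ for all }s\le t)$ if $\omega=-1$.
\end{thm}

\begin{proof}
The function $h_\omega(t,\cdot)$ grows at most exponentially, so the right side is finite. By Section \ref{sec:h} and \eqref{detM}, the left side is the contribution of the paths that stay in $\cA$ up to time $t$. Reflect each remaining path, after its first exit time, in the wall that it hits. This preserves Wiener measure, the configuration on the circle, and $m(W)$. It changes the sign of $h_\omega(t,W(t))$. Hence the remaining paths contribute zero.
\end{proof}

\subsection{Determinantal process for $\omega>0$}

Put
\[
L_u(\zeta)=\frac{\th_1'(0;\tau_T)}{N\th_1(\zeta/N;\tau_T)}\,\frac{g_\omega(0,m(u)+\zeta/N)}{g_\omega(0,m(u))}.
\]

\begin{thm}\label{thm:det}
For every $\omega>0$ and every $u\in\overline{\cA}$, the process $(\Xi,\P_u^\omega)$ is determinantal with kernel
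\begin{equation}\label{K}
\K_u^\omega(s,x;t,y)=\int_\R p(t,\eta)S_u(s,x;y+i\eta)\,d\eta-\1(s>t)p_\omega(s-t,y-x).
\end{equation}
Here $S_u(s,x;\cdot)$ is the element of $\cV_\omega$ given for $0<\Im z<\pi T$ by
\begin{equation}\label{S}
S_u(s,x;z)=\sum_{w_0}\mathop{\rm Res}_{w=w_0}\Big[p_\omega(s,w-x)L_u(z-w)\prod_{l=1}^N\frac{\th_1((z-u_l)/N;\tau_T)}{\th_1((w-u_l)/N;\tau_T)}\Big],
\end{equation}
where $w_0$ runs over the distinct points among $u_1,\dots,u_N$ modulo $N$. For $u\in\cA$ this equals $\sum_{j=1}^Np_\omega(s,u_j-x)\Phi_j(z)$.
\end{thm}

\begin{proof}
Let $u\in\cA$ first. By \eqref{trans}, the joint density at times $t_1<\dots<t_M$ is
\[
\frac1{\det H}\prod_{l=1}^{M+1}\det\big[p_\omega(t_l-t_{l-1},x^{(l-1)}_j-x^{(l)}_k)\big],
\]
with $t_0=0$, $x^{(0)}=u$, $t_{M+1}=T$ and $x^{(M+1)}=v$. The entries satisfy
\[
\int_0^Np_\omega(s,x-y)p_\omega(t,y-z)\,dy=p_\omega(s+t,x-z).
\]
The Eynard--Mehta theorem \cite{EM98,BR05} states that such a product of determinants defines a determinantal process with kernel
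\[
\sum_{j,l}p_\omega(s,u_j-x)\,(H^{-1})_{lj}\,p_\omega(T-t,y-l)-\1(s>t)p_\omega(s-t,y-x).
\]
By \eqref{M} this is \eqref{K} with $S_u=\sum_jp_\omega(s,u_j-x)\Phi_j$. By \eqref{Phi} the latter sum is \eqref{S}.

The bracket in \eqref{S} has period $N$ in $w$. So the sum of residues is a difference of two integrals over one period, along $\Im w=\pm\delta$ with $0<\delta<\Im z$. It is therefore continuous in $u\in\overline{\cA}$, uniformly for bounded $x$. Since $\cV_\omega$ has dimension $N$, the values at $N$ suitable points $z$ are coordinates on it. Hence $S_u(s,x;\cdot)$ extends continuously to $\overline{\cA}$ as an element of $\cV_\omega$, and $\K^\omega_u$ is continuous in $u$, locally uniformly in $x,y$. The finite-dimensional distributions are also continuous in $u$, by Lemma \ref{lem:entr}. This proves the theorem on $\partial\cA$.
\end{proof}

\begin{cor}\label{cor:tv}
Let $u\in\overline{\cA}$ and $m(u)\in I$. Then $\P_u^{-1}$ is the determinantal law $\P_u^1$ conditioned on the event that $m(X(t))\in I$ for all $t<T$. For fixed $T$, the total variation distance between the two laws is
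\[
1-\frac{\th_2(m(u);\tau_T)}{\th_3(m(u);\tau_T)}=O\big(e^{-N(1-2|m(u)|)/2T}\big).
\]
\end{cor}

\begin{proof}
The event forces the bridge $m(X)$ to end at $0$. By Section \ref{sec:h}, the conditioned law is $\P_u^{-1}$, and the event has probability $q_I(T,0|m(u))/g_1(0,m(u))$. This is the stated ratio. Its complement is at most $2\sum_{k\text{ odd}}e^{-N(k^2-2|km(u)|)/2T}$.
\end{proof}

\subsection{The model with $\omega=-1$ is not determinantal}

\begin{thm}\label{thm:no}
Let $u\in\overline{\cA}$, $m(u)\in I$ and $0<s<t<T$. Under $\P_u^{-1}$:
\begin{enumerate}
\item[(i)] $\Xi(t)$ is a determinantal point process if and only if $u=v$;
\item[(ii)] $(\Xi(s),\Xi(t))$ is not determinantal.
\end{enumerate}
\end{thm}

\begin{proof}
(i) On $\cA\cap\{m\in I\}$, the density of $X(t)$ is a constant multiple of the entire function
\[
f_0(y)=\hq_{u^\circ}(t,y^\circ)\,q_I(t,m(y)|m(u))\,h_{-1}(t,y).
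\]
So the density of $\Xi(t)$ is proportional to the symmetric periodic function $f$ given on $\cA$ by
\[
f(y)=f_0(\sigma^{-k}y)\quad\text{for }|m(y)-k|\le\tfrac12 .
\]
This function is continuous, and positive almost everywhere.

If $u=v$, then $f_0$ is proportional to $\det[p_{-1}(t,y_j-k)]\det[p_{-1}(T-t,y_j-k)]$ by \eqref{h}. This product is symmetric and periodic, so it is proportional to $f$. Thus $\Xi(t)$ is a biorthogonal ensemble, and these are determinantal \cite{Bor99}.

Conversely, suppose that $\Xi(t)$ is determinantal. By Lemma \ref{lem:rank}(i), the sections $y_1\mapsto f(y_1,y_2,\dots,y_N)$ lie in one finite-dimensional space for almost all $(y_2,\dots,y_N)$. By continuity this holds for all $(y_2,\dots,y_N)$. Choose a basis of their span among the sections. Each section is real-analytic outside a finite subset of the circle. Hence there is one finite set $Z$ outside which \emph{all} sections are real-analytic.

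Take $y\in\cA$ with $m(y)=\frac12$ and $y_1\notin Z$. The section through $y$ is analytic at $y_1$. It coincides with $f_0$ to the left of $y_1$, and with $f_0\circ\sigma^{-1}$ to the right. So $f_0-f_0\circ\sigma^{-1}$ and all its $y_1$-derivatives vanish on an open subset of the hyperplane $m=\frac12$. The $y_1$-direction is transversal to this hyperplane, and therefore $f_0=f_0\circ\sigma^{-1}$ identically. Since $h_{-1}(t,\sigma^{-1}y)=-h_{-1}(t,y)$, we get
\[
\hq_{u^\circ}(t,y^\circ)\,q_I(t,m|m(u))=-\hq_{u^\circ}(t,\hs^{-1}y^\circ)\,q_I(t,m-1|m(u)).
\]
The variables $y^\circ$ and $m$ separate. Lemma \ref{lem:entr}(ii) gives $u^\circ=v$ and $q_I(t,m-1|m(u))=-q_I(t,m|m(u))$. So the term $n=2$ of \eqref{qI} vanishes, that is, $\sin(2\pi m(u))=0$. Hence $m(u)=0$ and $u=v$.

(ii) Almost surely $\Xi(s)$ determines $X(s)$, because $m(X(s))\in I$. Given $X(s)=x$, the configuration $\Xi(t)$ is that of the same model with horizon $T-s$, started at $x$ and observed at time $t-s$. By (i) it is not determinantal for any $x\ne v$. Now apply Lemma \ref{lem:rank}(ii).
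\end{proof}

\noindent{\bf Remark 1.} Theorem 3.1 of \cite{Kat15} is formula \eqref{dmr} for $u=v$ and $\omega=-1$, without the factor $\chi_t$. Its proof reduces to one observation time by the Markov property. That reduction needs a determinantal transition density from intermediate configurations, whereas Proposition 2.9 of \cite{Kat15} provides one only from $v$.

The failure can also be seen directly. Without $\chi_t$, formula \eqref{dmr} would give $(\Xi(s),\Xi(t))$ a density equal to a positive multiple of
\[
q^\circ(s,x^\circ|v)\,\th_2(m(x);\tau_s)\;\det[p_{-1}(t-s,x_j-y_k)]\;q^\circ(T-t,y^\circ|v)\,\th_2(m(y);\tau_{T-t}).
\]
Take nearby $x,y\in\cA$ with $m(x)<\frac12<m(y)$, and let $t-s$ be small. The term $l=0$ dominates in \eqref{km}, so the determinant is positive. The whole expression is then negative.

\subsection{Classification of the drifts of the centre of mass}

Suppose that $g$ is positive on $[0,T)\times\R$ and that $\partial_m\log g$ has period $1$ in $m$. The periodicity says that the drift depends only on the configuration on the circle. Then $g(t,m+1)/g(t,m)$ depends only on $t$, and the heat equation makes it a constant $\omega^{-1}>0$. By Widder's theorem \cite{Wid44}, a positive solution of the heat equation on a strip is the Gaussian convolution of a unique measure. Hence
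\begin{equation}\label{mix}
g(t,m)=\int_{[0,1)}g_\omega(t,m-b)\,\mu(db)
\end{equation}
for a finite measure $\mu\neq0$.

\begin{thm}\label{thm:class}
For the process \eqref{sde} with $g$ as in \eqref{mix}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu$ is a point mass;
\item[(b)] $\Xi$ is determinantal for every $u\in\overline{\cA}$;
\item[(c)] $\Xi$ is determinantal for some $u\in\overline{\cA}$.
\end{enumerate}
\end{thm}

\begin{proof}
After a rotation, Theorem \ref{thm:det} shows that (a) implies (b). Clearly (b) implies (c). Assume (c), and put $d=T/3$. By \eqref{trans} and \eqref{h}, the density of $\Xi(2d)$ given $\Xi(d)=x$ is proportional to the entire function
\[
f(y|x)=\det[p_\omega(d,x_j-y_k)]\int\det[p_\omega(d,y_j-b-k)]\,\mu(db).
\]
By Lemma \ref{lem:rank}, for almost every $x$ this is a product of two determinants in $y$. When $y_3,\dots,y_N$ are fixed, each determinant has rank at most $2$ as a kernel in $(y_1,y_2)$. So $f$ has rank at most $4$. This property is the vanishing of all $5\times5$ minors, and by analyticity it holds for all $x$ and all complex $y$.

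Take $x=v$, and fix real $y_3,\dots,y_N$ that are distinct modulo $N$. Put
\[
f_b(y_1,y_2)=e^{(y_1^2+y_2^2)/d}\det[p_\omega(d,j-y_k)]\det[p_\omega(d,y_j-b-k)].
\]
The functions $\int f_b(\cdot,y_2)\mu(db)$, $y_2\in\C$, span a space $U$ with $\dim U\le4$. Adding $2\pi id$ to $y_1$ or to $y_2$ multiplies $f_b$ by $e^{2\pi ib}$. Therefore
\[
\int\chi(b)f_b(\cdot,y_2)\,\mu(db)\in U
\]
for every trigonometric polynomial $\chi$, and by density for every $\chi\in L^1(\mu)$. Let $\chi\mu$ concentrate at a point $b$ of the support of $\mu$ in $[0,1)$. We find that $U$ contains the span $U_b$ of the functions $f_b(\cdot,y_2)$.

For real $y_2$ distinct from $y_3,\dots,y_N$ modulo $N$, the function $f_b(\cdot,y_2)$ is nonzero and has a double zero at $y_2$. If $U_b$ lay in the span of two linearly independent entire functions, their Wronskian would vanish at all such $y_2$, which is impossible. Hence $\dim U_b\ge3$.

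For $b\ne b'$, the spaces $U_b$ and $U_{b'}$ lie in different eigenspaces of the shift by $2\pi id$. Two points in the support of $\mu$ would thus give $\dim U\ge6$. This proves (a).
\end{proof}

\section{Infinite-Particle Limit}

\subsection{Statement}

We now return to Katori's model $\P^{-1}_u$. We fix $T$ and let $N\to\infty$, so that the mean density stays equal to $1$. For $u\in\overline{\cA}$, extended by $u_{j+N}=u_j+N$, define
\[
F_u(z)=\prod_{j\ge1}\big(1-e^{(z-u_j)/T}\big)\prod_{j\le0}\big(1-e^{(u_j-z)/T}\big).
\]
The function $\xi\mapsto\log F_u(\xi+i\pi T)$ on $\R$ is strictly convex and tends to $+\infty$ at both ends. Let $a=a(u)$ be its minimum point, and put
\[
\hF_u(z)=\frac{F_u(z+a)}{F_u(a+i\pi T)},\qquad V(u)=\sum_{j\in\Z}\frac1{4\cosh^2((u_j-a)/2T)}.
\]
Both $\hF_u$ and $V(u)$ are unchanged when all the $u_j$ are translated by the same amount.

Let $\fF$ be the set of entire functions
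\begin{equation}\label{class}
F(z)=Ce^{nz/T}\exp\big(-\gamma_+e^{z/T}-\gamma_-e^{-z/T}\big)\prod_{j\ge1}(1-\alpha_je^{z/T})(1-\beta_je^{-z/T})
\end{equation}
with $n\in\Z$, $\gamma_\pm,\alpha_j,\beta_j\ge0$ and $\sum_j(\alpha_j+\beta_j)<\infty$, normalized by $F(i\pi T)=1$ and $F'(i\pi T)=0$. Such products are familiar from the theory of totally positive sequences \cite{Edr53}. Each $\hF_u$ belongs to $\fF$.

Let $\Gamma$ be the positively oriented boundary of the strip $|\Im w|<\pi T$. For $\eta\in\R$, let $\eta_*\in[-\pi T,\pi T)$ be congruent to $\eta$ modulo $2\pi T$. For $s,t\in(0,T)$, $x,y\in\R$ and $F\in\fF$, define
\begin{align}
\bK_\infty(s,x;t,y)&=\int_\R p(t,\eta+iy)\,p(s,i\eta_*-x)\,e^{(\eta^2-\eta_*^2)/2T}d\eta-\1(s>t)p(s-t,y-x),\label{Kinf}\\
\bK_F(s,x;t,y)&=\bK_\infty(s,x;t,y)\nonumber\\
&\quad+\int_\R d\eta\int_\Gamma\frac{dw}{2\pi i}\,p(t,\eta+iy)\,p(s,w-x)\,e^{(\eta^2+w^2)/2T}\,\frac{F(i\eta)}{F(w)}\,\Lambda(i\eta-w),\label{KF}
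\end{align}
where $\Lambda(\zeta)=1/\{T(1-e^{-\zeta/T})\}$. The integrals converge absolutely, as shown in Section \ref{sec:bounds}.

\begin{thm}\label{thm:inf}
For each $N$, let $u^N\in\overline{\cA}$ be arbitrary with $m(u^N)\in I$. Let $X$ have law $\P^{-1}_{u^N}$, and put
\[
\widetilde\Xi_N(t)=\sum_{j\in\Z}\delta_{X_j(t)-(1-t/T)a(u^N)},\qquad 0<t<T.
\]
\begin{enumerate}
\item[(i)] Every subsequence has a further subsequence along which either $\hF_{u^N}$ converges locally uniformly to some $F\in\fF$, or $V(u^N)\to\infty$.
\item[(ii)] Along such a subsequence, $\widetilde\Xi_N$ converges in finite-dimensional distributions, for the vague topology, to a determinantal process. Its kernel is $\bK_F$ in the first case and $\bK_\infty$ in the second.
\item[(iii)] The kernel $\bK_\infty$ and every kernel $\bK_F$, $F\in\fF$, arise in this way.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:inf}
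Let $(u_j)_{j\in\Z}$ be a nondecreasing real sequence with
\[
\sum_{j\ge1}e^{-u_j/T}+\sum_{j\le0}e^{u_j/T}<\infty,
\]
and define $a=a(u)$ and $\hF_u$ as above. Suppose that $m(u^N)\in I$, that $u^N_j\to u_j$ for each $j$, and that the corresponding sums for $u^N$ converge to this sum. Then, under $\P^{-1}_{u^N}$, the process $\sum_{j\in\Z}\delta_{X_j(t)}$ converges in finite-dimensional distributions to the determinantal process with kernel
\[
\bK_{\hF_u}\big(s,x-(1-s/T)a;\ t,y-(1-t/T)a\big).
\]
\end{cor}

The corollary allows multiple points, and initial densities that grow exponentially. It follows from Theorem \ref{thm:inf}(ii), because its hypotheses give $F_{u^N}\to F_u$ locally uniformly, and then $a(u^N)\to a$ by strict convexity.

\subsection{Uniform bounds and the kernel for large $N$}\label{sec:bounds}

The choice of $a$ gives bounds that do not depend on the initial configuration. For $F\in\fF$, the function $\log F(\xi+i\pi T)$ is convex in $\xi$, with minimum $0$ at $\xi=0$. On the imaginary axis, each factor of \eqref{class} has its largest modulus at $i\pi T$. Hence
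\begin{equation}\label{bound}
|F(i\eta)|\le1\le|F(w)|,\qquad \eta\in\R,\ w\in\Gamma.
\end{equation}
Moreover, $|1-\alpha e^{i\theta}|^2/(1+\alpha)^2=1-2\alpha(1+\cos\theta)/(1+\alpha)^2$ for $\alpha\ge0$. This gives
\begin{equation}\label{decay}
|\hF_u(i\eta)|\le\exp\big\{-V(u)(1+\cos(\eta/T))\big\}.
\end{equation}

Below, $C$ and $c$ are positive constants that depend only on $s,t,T$ and on a bound for $|x|,|y|$. Write $w=\xi\pm i\pi T$. Since $s,t<T$,
\begin{equation}\label{gauss}
\big|p(t,\eta+iy)\,p(s,w-x)\,e^{(\eta^2+w^2)/2T}\big|\le Ce^{-c(\xi^2+\eta^2)}.
\end{equation}
For real $b$ we have
\begin{equation}\label{sing}
\iint\frac{e^{-c(\xi^2+\eta^2)+|\xi|/2T}}{|\sinh((i\eta-w-b)/2T)|}\,d\xi\,d\eta\le Ce^{-|b|/2T}.
\end{equation}
Indeed, where $|\xi+b|>1$, the reciprocal of the denominator is at most $Ce^{(|\xi|-|b|)/2T}$. Where $|\xi+b|\le1$, the Gaussian factor gives the decay in $b$, and the simple poles are integrable in the plane, periodically in $\eta$. Since $\Lambda(\zeta)=e^{\zeta/2T}/\{2T\sinh(\zeta/2T)\}$, the integrand of \eqref{KF} has an integrable majorant that is independent of $F$.

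\begin{lem}\label{lem:kernel}
Let $u\in\cA$ satisfy $a(u)=0$, and let $\omega=e^{Nm(u)/T}$. Then, uniformly in such $u$,
\[
|\K_u^\omega(s,x;t,y)-\bK_{\hF_u}(s,x;t,y)|\le Ce^{-cN}.
\]
\end{lem}

\begin{proof}
Write $m=m(u)$. Shifting the labels in the product gives
\begin{equation}\label{Fshift}
F_u(z+N)=(-1)^Ne^{N(z-m+(N-1)/2)/T}F_u(z).
\end{equation}
Put
\[
G(z)=e^{-z^2/2T}F_u(z),\qquad
\Lambda_N(\zeta)=e^{\zeta/2T}\sum_{n\in\Z}\frac{(-1)^n}{2T\sinh((\zeta-nN)/2T)}.
\]
The function $\Lambda_N$ has period $2\pi iT$. Its poles are simple and form the lattice $N\Z+2\pi iT\Z$, and the residue at $0$ is $1$. We also have
\[
G(z+N)=(-1)^Ne^{-N(m+1/2)/T}G(z),\qquad\Lambda_N(\zeta+N)=-e^{N/2T}\Lambda_N(\zeta).
\]
By the choice of $\omega$, the product of these two multipliers is $\ep^{-1}$. Thus $G(z)\Lambda_N(z-u_j)/G'(u_j)$ belongs to $\cV_\omega$. It takes the value $\delta_{jl}$ at $u_l$, so it equals $\Phi_j(z)$.

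Fix $z=i\eta$ with $\eta\notin\pi T\Z$. The function $R(w)=G(z)\Lambda_N(z-w)/G(w)$ satisfies $R(w+N)=\ep R(w)$. Modulo $N$, its poles inside $\Gamma$ are the points $u_j$, with residues $\Phi_j(z)$, and the point $i\eta_*$, with residue $-e^{(\eta^2-\eta_*^2)/2T}$. Apply the residue theorem to $p(s,w-x)R(w)$. The vertical sides can be sent to infinity in steps of $N$, because $R$ grows only exponentially along them. We obtain
\[
S_u(s,x;i\eta)=p_\omega(s,i\eta_*-x)\,e^{(\eta^2-\eta_*^2)/2T}+\int_\Gamma\frac{dw}{2\pi i}\,p(s,w-x)R(w).
\]
A shift of the contour turns the integral in \eqref{K} into $\int_\R p(t,\eta+iy)S_u(s,x;i\eta)d\eta$. Therefore $\K_u^\omega$ is given exactly by \eqref{Kinf}--\eqref{KF} with $F=\hF_u$, after two replacements. In \eqref{Kinf}, $p(s,\cdot)$ and $p(s-t,\cdot)$ become $p_\omega(s,\cdot)$ and $p_\omega(s-t,\cdot)$. In \eqref{KF}, $\Lambda$ becomes $\Lambda_N$.

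The function $\Lambda$ is the term $n=0$ of $\Lambda_N$. By \eqref{bound}, \eqref{gauss} and \eqref{sing} with $b=nN$, the second replacement changes the kernel by at most $Ce^{-N/2T}$.

For the first replacement, $a(u)=0$ gives $F_u(\pm N+i\pi T)\ge F_u(i\pi T)$. By \eqref{Fshift} this implies $|m|\le(N+1)/2$. So, for the bounded arguments that occur, the $n$th term of $p_\omega(s,\cdot)$ is at most
\[
C\exp\Big\{\frac{|n|N(N+1)}{2T}-\frac{n^2N^2}{2s}+C|n|N\Big\}.
\]
Since $s<T$, the terms $n\ne0$ sum to $O(e^{-cN^2})$. The same holds with $s-t$ in place of $s$.
\end{proof}

\subsection{Concentration of the centre of mass}

\begin{lem}\label{lem:cm}
Fix $0<t<T$. As $N\to\infty$, the difference $m(X(t))-(1-t/T)m(u)$ tends to $0$ in probability, uniformly in $u$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega=e^{Nm(u)/T}$;
\item[(b)] $\omega=-1$ and $m(u)\in I$.
\end{enumerate}
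\end{lem}

\begin{proof}
Write $m_0=m(u)$. In case (a), the bridge $m(X)$ ends at $-k$ with probability proportional to $e^{-Nk^2/2T}$. Given its endpoint, its variance is at most $T/N$. The claim follows.

In case (b), the density of $m(X(t))$ is $q_I(t,m|m_0)\,q_I(T-t,0|m)/q_I(T,0|m_0)$. By symmetry assume $m_0\le0$, and put $d=m_0+\frac12$. Keeping only the wall at $-\frac12$, we get
\[
q_I(t,m|m_0)\le(1-e^{-2Nd/t})\,p(t/N,m-m_0)\le\frac{2T}{t}(1-e^{-Nd/T})\,p(t/N,m-m_0).
\]
Also $q_I(T-t,0|m)\le p((T-t)/N,m)$. With $Q=e^{-N/2T}$, Jacobi's triple product gives
\[
\frac{q_I(T,0|m_0)}{p(T/N,m_0)}=\prod_{n\ge1}(1-Q^{2n})(1-Q^{2n-1}e^{-Nm_0/T})(1-Q^{2n-1}e^{Nm_0/T}).
\]
One factor is $1-e^{-Nd/T}$. The product of the others is at least $\frac12$ for large $N$, uniformly in $m_0$. So the density of $m(X(t))$ is at most $4T/t$ times that of the unconditioned bridge. The latter is Gaussian with mean $(1-t/T)m_0$ and variance at most $T/N$.
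\end{proof}

\subsection{Proof of Theorem \ref{thm:inf}}

(i) We may assume that $V=V(u^N)$ is bounded. Write $\hF_{u^N}$ in the form \eqref{class} with $\gamma_\pm=0$, as follows. The $\alpha$'s are the numbers $e^{-|u_j^N-a|/T}$ with $u_j^N\ge a$, and the $\beta$'s are those with $u_j^N<a$. Each of them is at most $1$, so $\sum_j(\alpha_j+\beta_j)\le4V$. The two normalizations read
\[
n=\sum_j\frac{\beta_j}{1+\beta_j}-\sum_j\frac{\alpha_j}{1+\alpha_j},\qquad |C|=\prod_j\frac1{(1+\alpha_j)(1+\beta_j)}.
\]
Hence $|n|\le4V$ and $e^{-4V}\le|C|\le1$.

Order the $\alpha$'s and the $\beta$'s decreasingly. Pass to a subsequence along which $n$ is constant, and $C$, each $\alpha_j$, each $\beta_j$ and the two sums converge. Since $\alpha_j,\beta_j\le4V/j$, the products converge locally uniformly to a function of the form \eqref{class}. Here $\gamma_+=\lim\sum_j\alpha_j-\sum_j\lim\alpha_j$, and $\gamma_-$ is defined in the same way. The normalizations pass to the limit.

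\medskip
(ii) Fix finitely many times. For each $N$, the quantities $a(u)$, $V(u)$, $\hF_u$ and the law at these times are continuous in $u\in\overline{\cA}$. After a small perturbation we may therefore assume $u^N\in\cA$.

Let $u'=u^N-a(u^N)(1,\dots,1)$, so that $a(u')=0$ and $\hF_{u'}=\hF_{u^N}$. Let $X'$ have law $\P^\omega_{u'}$ with $\omega=e^{Nm(u')/T}$. By Section \ref{sec:h}, we can couple $X$ and $X'$ so that $X^\circ=X'^\circ$. Then
\[
X_j(t)-(1-t/T)a(u^N)-X_j'(t)
\]
does not depend on $j$, and it tends to $0$ in probability by Lemma \ref{lem:cm}. So it suffices to prove convergence of $\sum_{j\in\Z}\delta_{X'_j(t)}$.

By Theorem \ref{thm:det}, the restriction of this process to $[-N/2,N/2)$ is determinantal with kernel $\K_{u'}^\omega$. By Lemma \ref{lem:kernel}, this kernel differs from $\bK_{\hF_{u^N}}$ by $o(1)$, locally uniformly in $x,y$. If $\hF_{u^N}\to F$, dominated convergence gives $\bK_{\hF_{u^N}}\to\bK_F$ locally uniformly. If $V(u^N)\to\infty$, then $\hF_{u^N}(i\eta)\to0$ for almost every $\eta$ by \eqref{decay}. Together with \eqref{bound}, dominated convergence gives $\bK_{\hF_{u^N}}\to\bK_\infty$.

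The one-point functions are locally bounded, uniformly in $N$, so the point processes are tight. For compactly supported test functions, their Laplace functionals are Fredholm series. By Hadamard's inequality these converge to the Fredholm series of the limit kernel. This identifies the limit as the determinantal process with that kernel.

\medskip
(iii) A translation of $u$ achieves $m(u)=0$ without changing $\hF_u$ or $V(u)$. So we may ignore the condition $m(u)\in I$.

If $N$ is even and $u_j=0$ for $-N/2<j\le N/2$, then $a=0$ by symmetry and $V\ge N/4$. This gives $\bK_\infty$. If $u_1=\dots=u_N=N/2$, then $a=0$ and $\hF_u\to1$.

Any other $F\in\fF$ is a locally uniform limit of functions
\[
P(z)=Ce^{nz/T}\prod_{l=1}^L(1-e^{(z-w_l)/T}),\qquad w_1\le\dots\le w_L.
\]
For such a $P$ and large $N$, take $u_{n+l}=w_l$ for $1\le l\le L$, and $u_{n+l}=N/2$ for $L<l\le N$. As $N\to\infty$, suitable constant multiples of $F_u$ converge to $P$. A diagonal argument gives configurations for which multiples of $F_u$ converge to $F$. The function $\log F(\xi+i\pi T)$ is strictly convex with its minimum at $0$. Hence $a(u)\to0$ and $\hF_u\to F$. \qed

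\medskip
\noindent{\bf Remark 2.} The convergence in Theorem \ref{thm:inf} is in finite-dimensional distributions on $(0,T)$. We have not proved convergence on path space, nor derived stochastic differential equations for the limits, nor shown that different elements of $\fF$ give different laws. Theorem \ref{thm:no} concerns type A only, since it rests on the centre-of-mass drift, which the other root systems of \cite{Kat17} do not have.

\end{document}
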